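\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Local chain conjecture}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\defc}{defc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hole}{hole}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\TI}{TI}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dyck}{dyck}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Dyson's adjoint and local chains]{Dyson's Adjoint and the Local Chain Conjecture for $q,t$-Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply Dyson's adjoint to partitions confined to a staircase that grows one
cell at a time. We show that the remainder in the resulting functional equation
is nonpositive while the first half of a diagonal is being filled, and
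nonnegative during the second half. From this we deduce, for every deficit, the
local chain conjecture of Han, Lee, Li and Loehr, which they had verified for
deficit at most $11$. Our chains are also closed under the successor map, and we
count their local pieces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a partition with parts $\gamma_1\ge\gamma_2\ge\cdots$, size
$|\gamma|$ and $\ell(\gamma)$ parts. Let $\dinv(\gamma)$ denote the number of
cells of $\gamma$ whose arm minus leg is $0$ or $1$. The \emph{deficit} of
$\gamma$ is $\defc(\gamma)=|\gamma|-\dinv(\gamma)$, and $\Def(k)$ is the set of
all partitions of deficit $k$. The \emph{order} $\ord(\gamma)$ is the least
$n\ge1$ such that $\gamma$ fits in the staircase $\Delta_n=(n-1,\dots,2,1)$.
Garsia and Haglund \cite{GH} proved that the $q,t$-Catalan number
\begin{equation}
\Cat_n(q,t)=\sum_{\gamma\subseteq\Delta_n}q^{\binom n2-|\gamma|}\,t^{\dinv(\gamma)}
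\end{equation}
is symmetric in $q$ and $t$.

For later use we recall that $\gamma\subseteq\Delta_n$ is encoded by its
\emph{Dyck vector} $w_i=i-1-\gamma_{n+1-i}$, $1\le i\le n$. The Dyck vectors are
the words of nonnegative integers with $w_1=0$ and $w_{i+1}\le w_i+1$. For any
word $w$, let $|w|$ be the sum of its letters and $\dinv(w)$ the number of pairs
$i<j$ with $w_i-w_j\in\{0,1\}$. Then $|w|=\binom n2-|\gamma|$ and
$\dinv(w)=\dinv(\gamma)$; see \cite[\S2.2]{HLLL1}.

Lee, Li and Loehr \cite{LLL} proposed that a single structure accounts for the
symmetry for all $n$ at once. Their \emph{global chain conjecture} splits
$\Def(k)$ into infinite chains $\cC_\mu$, indexed by the partitions $\mu$ of $k$
and paired by an involution $\mu\mapsto\mu^*$, so that
\begin{equation}\label{glob}
\sum_{\gamma\in\cC_\mu,\ \gamma\subseteq\Delta_n}q^{\binom n2-|\gamma|}t^{\dinv(\gamma)}
=\sum_{\gamma\in\cC_{\mu^*},\ \gamma\subseteq\Delta_n}t^{\binom n2-|\gamma|}q^{\dinv(\gamma)}
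\end{equation}
for every $n$. Their main tool is the successor map
\begin{equation}
\nu(\gamma)=(\ell+1,\gamma_1-1,\dots,\gamma_\ell-1),\qquad \ell=\ell(\gamma),\quad\gamma_1\le\ell+2,
\end{equation}
which raises $\dinv$ by $1$ and preserves the deficit \cite[Lemma 2.3]{LLL}. A
partition outside the image of $\nu$ is called \emph{initial}, and one outside
its domain is called \emph{final}. If $\mu$ has $n_i$ parts equal to $i$, let
$\TI(\mu)$ be the partition with Dyck vector
\begin{equation}\label{TI}
(0,0,1^{n_1},0,1^{n_2},\dots,0,1^{n_{\mu_1}}),
\end{equation}
and let $\TI(\emptyset)=\emptyset$. This partition is initial, it has deficit
$|\mu|$, and all its iterates under $\nu$ are defined
\cite[Lemmas 6.7, 6.8]{LLL}. They form the sequence $\tail(\mu)$.

Han, Lee, Li and Loehr \cite{HLLL1} then predicted the exact shape of the chains.
We describe their prediction in our own words. A \emph{flight of type $(a,m,h)$}
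is a sequence of at least $m+2$ partitions of a common deficit $k$, with $\dinv$
values $a,a+1,a+2,\dots$, whose orders form an initial segment of
\begin{equation}\label{stair}
\underbrace{h,\dots,h}_{m+1},\ \underbrace{h+1,\dots,h+1}_{h},\ \underbrace{h+2,\dots,h+2}_{h+1},\ \dots.
\end{equation}
Its first $m+2$ terms are its \emph{foot}. Two flights, or two feet, of types
$(a,m,h)$ and $(b,m',h')$ are \emph{opposite} if
\begin{equation}\label{opp}
m=m',\qquad h=h',\qquad a+b+m+k=\binom h2 .
\end{equation}
An ordinary \emph{local chain} is a finite flight followed by the foot of a second
flight, with $\dinv$ rising by $1$ and the order falling at the junction. The two
feet are its left and right parts. There are two exceptional kinds of local
chain: a tail, which has only a left part, and a foot $\gamma,\nu(\gamma)$ with
$m=0$, which has only a right part. Two local chains are \emph{locally opposite}
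if the left part of each is opposite to the right part of the other.

\begin{conjecture}[{\cite[Conjecture 3.9]{HLLL1}}]
For every $k\ge0$ the set $\Def(k)$ is a union of local chains in which each left
part is the right part of exactly one other local chain, and conversely, with no
further overlaps. Moreover, an involution takes each of these local chains to a
locally opposite one.
\end{conjecture}

This conjecture implies \eqref{glob}. It was verified for $k\le11$ in
\cite{HLLL1}, and certain infinite families of chains were built in
\cite{LLL,HLLL2}. Very recently, Hawkes \cite{Haw} and Baek, Hwang, La and Yang
\cite{BHLY} found bijective proofs of the symmetry of $\Cat_n(q,t)$. Global chains
are the subject of a recent preprint \cite{Loe}, which we know only by its title;
we claim no priority for \eqref{glob}. Our concern is the local conjecture, whose
prescribed lengths \eqref{stair} call for inequalities in addition to symmetry.
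We prove it in the following stronger form. For a partition $\lambda$, let
$\dyck(\lambda)$ be the partition with Dyck vector
$(0^{\lambda_1},1^{\lambda_2},2^{\lambda_3},\dots)$.

\begin{theorem}\label{main}
For every $k\ge0$ there are a decomposition of $\Def(k)$ into disjoint sequences
$\cC_\mu$, $|\mu|=k$, and an involution $\mu\mapsto\mu^*$, with these properties.
\begin{enumerate}
\item[(a)] Along $\cC_\mu$, $\dinv$ takes the values $\ell(\mu^*),\ell(\mu^*)+1,\dots$.
The sequence is a concatenation of flights $R_1,\dots,R_r$, the order falls at
each junction, and $R_r=\tail(\mu)$.
\item[(b)] $\cC_{\mu^*}$ also has $r$ flights, and its $(r+1-i)$th flight is
opposite to $R_i$.
\item[(c)] $\cC_\mu$ is closed under $\nu$.
\item[(d)] If $\dyck(\lambda)\in\cC_\mu$, then $\dyck(\lambda')\in\cC_{\mu^*}$,
where $\lambda'$ is the conjugate of $\lambda$.
\end{enumerate}
In particular, the local chain conjecture is true.
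\end{theorem}

Properties (c) and (d) were asked for in \cite{LLL}, and are not part of the local
conjecture.

Our proof starts from the remark that $\nu$ is an old transformation. Dyson
\cite{Dy} deleted the largest part $\pi_1$ of a partition $\pi$ of rank
$\pi_1-\ell(\pi)\ge0$, conjugated what was left, and supplied a new largest part
$\pi_1-1$. The conjugate of this \emph{adjoint} is exactly $\nu^{-1}(\pi)$. Thus
the nonempty initial partitions are those of negative rank, and the final
partitions are those of rank at least $3$. If $Q_m(x)$ generates the nonempty
partitions of rank $\ge m$, the adjoint and conjugation give
\begin{equation}\label{dyson}
(1-x)\prod_{i\ge1}\frac1{1-x^i}=1+Q_1(x)-x\,Q_3(x).
\end{equation}
Berkovich and Garvan \cite{BG} followed a bound on the largest part through the
adjoint, and so turned Dyson's equations into identities for polynomials.

We will do the same with another bound. Give the cell in row $i$ and column $j$
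the number $\binom{i+j-1}2+i$, so that the diagonals are numbered in turn:
\[
\begin{matrix}1&2&4&7\\3&5&8\\6&9\\10\end{matrix}
\]
Let $\tp(\gamma)$ be the largest number occurring in $\gamma$, with
$\tp(\emptyset)=0$. Define
\begin{align}
A_N&=\sum_{\tp(\gamma)\le N}q^{N-|\gamma|}t^{\dinv(\gamma)},\\
W_N&=A_N-(q+t)A_{N-1}+qt\,A_{N-2},\label{W}
\end{align}
where $A_N=0$ for $N<0$. Then $A_{\binom n2}=\Cat_n(q,t)$, and $W_N$ will turn out
to be the bounded analogue of the right side of \eqref{dyson}. Although that side
is a difference, its bounded analogue has only one sign.

\begin{theorem}\label{sign}
Let $N=\binom n2-j$ with $0\le j\le n-2$. All coefficients of $W_N$ are
nonnegative if $2j<n-2$, and nonpositive if $2j\ge n-2$. If $j=n-2$, then $W_N=0$.
\end{theorem}

For example, $W_1=W_2=W_4=W_5=W_7=0$, while
\[
W_3=qt,\qquad W_6=qt(q^2+qt+t^2),\qquad W_8=-q^3t^3,\qquad W_9=q^3t^3 .
\]

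In \S2 we derive the bounded form of \eqref{dyson}. In \S3 we prove Theorem
\ref{sign} by iterating a recurrence in noncommuting variables. In \S4 we
construct the chains and count their flights, and \S5 lists some remaining
problems. We also need the known symmetry
\begin{equation}\label{sym}
A_N(q,t)=A_N(t,q),\qquad N\ge0,
\end{equation}
which is deduced in Appendix A from a theorem of Garsia, Xin and Zabrocki.

\section{Dyson's adjoint in a growing staircase}

Let $\hole(\gamma)=\tp(\gamma)-|\gamma|$. This counts the cells missing from
$\gamma$ whose numbers are less than $\tp(\gamma)$. Since $\Delta_n$ consists of
the cells numbered $1,\dots,\binom n2$, for nonempty $\gamma$ we have
\begin{equation}\label{ord}
\ord(\gamma)=n\iff\binom{n-1}2<\tp(\gamma)\le\binom n2 .
\end{equation}
We first show that
\begin{equation}\label{shift}
\tp(\nu(\gamma))=\tp(\gamma)+1,\qquad\hole(\nu(\gamma))=\hole(\gamma).
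\end{equation}
Indeed, $\nu(\gamma)$ is obtained by moving each cell $(i,j)$ with $j>1$ to
$(i+1,j-1)$, moving each cell $(i,1)$ to $(1,i+1)$, and adding the cell $(1,1)$.
Both kinds of move raise the number of a cell by exactly $1$.

Now put
\[
F_N=\sum_{\tp(\gamma)=N}q^{\hole(\gamma)}t^{\dinv(\gamma)}=A_N-qA_{N-1},
\]
so that $W_N=F_N-tF_{N-1}$. By \eqref{shift}, the map $\nu$ cancels all terms of
this difference except the following:
\begin{equation}\label{bounded}
W_N=\sum_{\substack{\gamma\ \text{initial}\\ \tp(\gamma)=N}}q^{\hole(\gamma)}t^{\dinv(\gamma)}
-t\sum_{\substack{\gamma\ \text{final}\\ \tp(\gamma)=N-1}}q^{\hole(\gamma)}t^{\dinv(\gamma)}.
\end{equation}
This is the bounded form of \eqref{dyson}.

Near the end of a diagonal there are no final partitions. Precisely,
\begin{equation}\label{nofinal}
\text{$\gamma$ is not final if $\tp(\gamma)=\tbinom n2$ or $\tbinom n2-1$.}
\end{equation}
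To see this, note that such a $\gamma$, if nonempty, lies in $\Delta_n$ and
contains the cell $(n-1,1)$ or the cell $(n-2,2)$. Hence
$\gamma_1\le n-1\le\ell(\gamma)+1$. Similarly, if $\tp(\gamma)=\binom n2+1$, then
$\gamma_1=n\ge\ell(\gamma)$, and $\gamma$ is not initial. So \eqref{bounded} gives
\begin{equation}\label{zero}
W_{\binom n2+1}=0,\qquad n\ge1,
\end{equation}
which is the last assertion of Theorem \ref{sign}.

To reach the other values of $N$ we use Dyck vectors. Let $0\le j\le n-2$ and
$b=n-1-j$. The zeros of a Dyck vector after the first correspond to the rows of
$\gamma$ that reach the outer diagonal of $\Delta_n$. Therefore
$\tp(\gamma)=\binom n2-j$ if and only if the second zero is in position $j+2$.
Such a vector has the form $(0,u^+,v)$, where $u$ and $v$ are Dyck vectors of
lengths $j$ and $b$, and $u^+$ is $u$ with every letter raised by $1$. We have
$\hole(\gamma)=|u|+|v|$. The first letter contributes to $\dinv$ the number
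$\zeta(v)$ of zeros in $v$. Also $\dinv(u^+v)=\dinv(vu)$, because
$u_r+1-v_s\in\{0,1\}$ exactly when $v_s-u_r\in\{0,1\}$. It follows that
\begin{equation}\label{pairs}
F_{\binom n2-j}=\sum_{u,v}q^{|vu|}\,t^{\zeta(v)+\dinv(vu)} .
\end{equation}

\section{The sign of the remainder}

Fix $n\ge3$. We work in the algebra over $\mathbb Z[t]$ with generators
$x_0,\dots,x_{n-1}$ and relations
\begin{equation}\label{rel}
x_{h+1}x_h=t\,x_hx_{h+1},\qquad x_gx_h=x_hx_g\quad\text{if }|g-h|\ge2 .
\end{equation}
We put $x_h=0$ for $h\ge n$, and $x_w=x_{w_1}x_{w_2}\cdots$ for a word $w$. For
words in $0,\dots,n-1$, the rule $\langle x_w\rangle=q^{|w|}t^{\dinv(w)}$ respects
\eqref{rel}, so it defines a $\mathbb Z[t]$-linear functional. We call an element
\emph{positive} if it is a sum, possibly empty, of terms $t^ex_w$. Let $K$ be the
endomorphism that multiplies $x_0$ by $t$ and fixes the other generators.

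Let $D_r$ be the sum of $x_w$ over the Dyck vectors of length $r$, with $D_0=1$.
For $0\le j\le n-3$ and $b=n-1-j$, equation \eqref{pairs} says that
\begin{equation}\label{J}
W_{\binom n2-j}=\langle J(b,j)\rangle,\qquad
J(b,j)=D_b^KD_j-t\,D_{b-1}^KD_{j+1}.
\end{equation}
Thus Theorem \ref{sign} will follow from the two statements
\begin{align}
&J(b,j)=-J(j+1,b-1),&&b\ge1,\ j\ge0,\label{anti}\\
&J(b,j)\ \text{is positive},&&b\ge j+2,\ j\ge0.\label{pos}
\end{align}
Note that $b\ge j+2$ means $2j<n-2$, and that \eqref{anti} forces $J(j+1,j)=0$.

The method we use is that of noncommutative Schur functions \cite{FG,BF}, combined
with the cancellation of intersecting paths \cite{GV}. Identity \eqref{anti} is a
form of a relation that Hicks \cite{Hi} proved bijectively. The pairs of paths
behind \eqref{pos} are of the nested kind introduced by Loehr and Warrington
\cite{LW2}; see also \cite{BHMPS,KO}. We give direct proofs.

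Let $y$ and $z$ be central variables. Define $E_h(y)=1$ for $h\ge n$, and
\begin{equation}\label{E}
E_h(y)=E_{h+1}(y)-y\,x_hE_{h+2}(y),\qquad h\ge0 .
\end{equation}
Clearly $E_h(y)$ has constant term $1$ and involves only $x_h,x_{h+1},\dots$. For
$h\ge-1$, let $G_h(y)$ be the sum of $y^rx_w$ over the empty word and the words
$w$ of length $r\ge1$ with $w_1\le h$ and $w_{i+1}\le w_i+1$. In particular,
$G_{-1}=1$ and $G_0=D(y):=\sum_rD_ry^r$. We claim that
\begin{equation}\label{G}
G_h(y)=E_{h+1}(y)E_0(y)^{-1},\qquad h\ge-1 .
\end{equation}
To prove this, observe that $G_h$ and $E_{h+1}G_{n-1}$ both satisfy
$Y_{h-1}=Y_h-yx_hY_{h+1}$, and that they agree for $h\ge n-1$. Hence they agree
for all $h\ge-1$. The case $h=-1$ shows that $G_{n-1}=E_0^{-1}$, as required.

Next we find how these series commute. Write
\[
\alpha_h(y)=E_{h+1}(y),\qquad\beta_h(y)=x_hE_{h+2}(y),
\]
so that $E_h=\alpha_h-y\beta_h$, and put
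\begin{align*}
U_h(y,z)&=y\bigl(\alpha_h(z)\beta_h(y)-\beta_h(y)\alpha_h(z)\bigr),\\
V_h(y,z)&=\alpha_h(z)\beta_h(y)-t\,\beta_h(y)\alpha_h(z).
\end{align*}
We will show that
\begin{equation}\label{three}
E_h(y)E_h(z),\quad U_h(y,z),\quad V_h(y,z)\quad\text{are symmetric in $y$ and $z$.}
\end{equation}
This is trivial for $h\ge n$. Assume it for all indices greater than $h$, and let
$\omega=E_{h+2}(y)E_{h+2}(z)$. Since $x_h$ commutes with $\alpha_{h+1}$, while
$\beta_{h+1}x_h=tx_h\beta_{h+1}$, we have
\begin{align*}
\alpha_h(z)\beta_h(y)&=x_h\bigl(\omega-tz\,\beta_{h+1}(z)\alpha_{h+1}(y)\bigr),\\
\beta_h(y)\alpha_h(z)&=x_h\bigl(\omega-z\,\alpha_{h+1}(y)\beta_{h+1}(z)\bigr).
\end{align*}
Consequently
\[
U_h(y,z)=yz\,x_hV_{h+1}(z,y),\qquad
V_h(y,z)=x_h\bigl((1-t)\omega+t\,U_{h+1}(z,y)\bigr),
\]
and both are symmetric. The products $\alpha_h(y)\alpha_h(z)$ and
$\beta_h(y)\beta_h(z)=x_h^2\omega$ are symmetric as well, so
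\[
E_h(y)E_h(z)-E_h(z)E_h(y)=U_h(y,z)-U_h(z,y)=0 .
\]
This completes the induction.

We now drop the subscript when $h=0$, and define
\[
\Omega=E_0(y)^{-1}E_0(z)^{-1},\qquad T_{g,h}(y,z)=E_{g+1}(y)E_{h+1}(z)\,\Omega .
\]
By \eqref{G} and \eqref{three},
\begin{equation}\label{bdry}
T_{h,h}(y,z)=T_{h,h}(z,y),\qquad T_{g,-1}(y,z)=G_g(y).
\end{equation}
Let $T_{g,h}[r,s]$ denote the coefficient of $y^rz^s$, which is $0$ if $r<0$ or
$s<0$. We evaluate $(z-y)T_{0,0}$ in two ways.

First, the equality $tU(y,z)-zV(y,z)=tU(z,y)-zV(z,y)$ reads
\[
t(z-y)\beta(y)\alpha(z)=(z-ty)\alpha(z)\beta(y)-(1-t)z\,\alpha(y)\beta(z).
\]
Since $E_0^K=\alpha-ty\beta$, it follows that
\[
(z-y)E_0^K(y)E_1(z)=(z-ty)E_1(z)E_0(y)-(1-t)y\,E_1(y)E_0(z).
\]
Multiplying by $D^K(y)=E_1(y)E_0^K(y)^{-1}$ on the left and by $\Omega$ on the
right, we get
\begin{equation}\label{one}
(z-y)T_{0,0}=(z-ty)D^K(y)D(z)-(1-t)y\,D^K(y)D(y).
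\end{equation}
Second, the symmetry of $V$ gives
\begin{align*}
tyz\bigl(\beta(y)\alpha(z)-\beta(z)\alpha(y)\bigr)
&=yz\bigl(\alpha(z)\beta(y)-\alpha(y)\beta(z)\bigr)\\
&=(z-y)E_1(y)E_1(z)-zE_1(z)E_0(y)+yE_1(y)E_0(z).
\end{align*}
Multiplying by $\Omega$ on the right, we get
\begin{equation}\label{two}
(z-y)T_{0,0}=tyz\,x_0\bigl(T_{1,0}(y,z)-T_{1,0}(z,y)\bigr)+zD(z)-yD(y).
\end{equation}
Comparing the coefficients of $y^bz^{j+1}$ in \eqref{one} and \eqref{two}, we
arrive at
\begin{equation}\label{JT}
J(b,j)=t\,x_0\bigl(T_{1,0}[b-1,j]-T_{1,0}[j,b-1]\bigr),\qquad b\ge1,\ j\ge0 .
\end{equation}
This proves \eqref{anti}.

To prove \eqref{pos} we introduce, for $g-h=2c\ge0$ and $h\ge-1$,
\[
M_{g,h}(r,s)=T_{g,h}[r,s]-T_{g,h}[s-c,r+c].
\]
By \eqref{E}, $T_{1,0}=T_{0,0}+yx_1T_{2,0}$. As $T_{0,0}$ is symmetric,
\eqref{JT} becomes
\begin{equation}\label{JM}
J(b,j)=t\,x_0x_1M_{2,0}(b-2,j).
\end{equation}
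So it suffices to show that $M_{g,h}(r,s)$ is positive whenever $r+c>s$. If
$s<0$, both of its terms vanish. For $s\ge0$ we use induction on $2s+h$, and
there are three cases.

\underbar{Case 1.} If $c=0$, then $M_{g,h}(r,s)=0$ by \eqref{bdry}.

\underbar{Case 2.} If $h=-1$, then $T_{g,h}=G_g(y)$ does not involve $z$. Since
$r+c>0$, the second term of $M_{g,h}(r,s)$ vanishes. The first term is $0$ or a
coefficient of $G_g$, and so it is positive.

\underbar{Case 3.} If $c\ge1$ and $h\ge0$, then $x_h$ commutes with $E_{g+1}(y)$.
Applying \eqref{E} to $E_{h+1}(z)$ and then to $E_{g+1}(y)$, we find that
\[
T_{g,h}=T_{g-1,h-1}+y\,x_gT_{g+1,h-1}+z\,x_hT_{g-1,h+1}+yz\,x_hx_gT_{g+1,h+1}.
\]
Hence
\begin{align}
M_{g,h}(r,s)={}&M_{g-1,h-1}(r,s)+x_gM_{g+1,h-1}(r-1,s)\label{rec}\\
&+x_hM_{g-1,h+1}(r,s-1)+x_hx_gM_{g+1,h+1}(r-1,s-1).\notag
\end{align}
In each term on the right, $r+c-s$ is unchanged and $2s+h$ has dropped by $1$. So
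each term is positive.

This establishes \eqref{pos}, and with \eqref{zero} it completes the proof of
Theorem \ref{sign}. As an illustration, \eqref{JM} and \eqref{rec} give
$J(3,1)=t\,x_0x_1x_0x_2$, whence $W_9=q^3t^3=-W_8$.

\section{Construction of the chains}

Loehr and Warrington \cite{LW1} constructed a size-preserving bijection on
partitions that takes $\dinv$ to the largest part. It follows that
\begin{equation}\label{count}
\text{at most $p(k)$ members of $\Def(k)$ share a value of $\dinv$,}
\end{equation}
where $p(k)$ is the number of partitions of $k$. In particular,
$\Def(0)=\tail(\emptyset)$. This is a flight of type $(0,0,1)$, opposite to itself,
and Theorem \ref{main}(a)--(d) holds for $k=0$. From now on we fix $k\ge1$.

Let $P(d,a)$ be the finite set of $\gamma\in\Def(k)$ with $\dinv(\gamma)=d$ and
$\hole(\gamma)=a$. All its members have $\tp(\gamma)=d+a+k$. For $d,a\ge0$, the
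number
\[
\epsilon(d,a)=\#P(d,a)-\#P(d-1,a)
\]
is the coefficient of $q^at^d$ in $W_{d+a+k}$. So \eqref{W} and \eqref{sym} give
\begin{equation}\label{eps}
\epsilon(d,a)=\epsilon(a,d).
\end{equation}

We begin by extending Dyson's map. By \eqref{shift}, $\nu$ takes the nonfinal
members of $P(d-1,a)$ bijectively to the noninitial members of $P(d,a)$. Pair off
as many as possible of the final members of $P(d-1,a)$ with initial members of
$P(d,a)$, and let $\bar\nu$ be the resulting extension of $\nu$. If
$\epsilon(d,a)>0$, then $\epsilon(d,a)$ initial partitions stay unpaired, and we
call them \emph{heads at $(d,a)$}. If $\epsilon(d,a)<0$, then $-\epsilon(d,a)$
final partitions stay unpaired, and we call them \emph{ends at $(d,a)$}. Note that
an end at $(d,a)$ has $\dinv=d-1$.

The map $\bar\nu$ splits $\Def(k)$ into maximal sequences, which we call
\emph{runs}. Along a run, $\hole$ is constant, while $\dinv$ and $\tp$ rise by $1$
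at each step. A run starts with a head at some $(d,a)$. Either it is infinite, or
it stops with an end at $(d',a)$ for some $d'>d$.

By \eqref{nofinal}, every initial partition whose top is a triangular number is a
head. This applies to $\TI(\mu)$, whose Dyck vector \eqref{TI} begins with two
zeros. We also read from \eqref{TI} that
\begin{equation}\label{holeTI}
\hole(\TI(\mu))=\ell(\mu).
\end{equation}
Thus the $p(k)$ tails of deficit $k$ are distinct infinite runs. By \eqref{count}
there are no others.

Next, \eqref{eps} allows us to choose an involution $X\mapsto X^*$ that takes
heads at $(d,a)$ to heads at $(a,d)$, and ends at $(d,a)$ to ends at $(a,d)$. We
restrict this choice in one way. The partitions $\dyck(\lambda)$ with $\lambda$ a
single row or column have deficit $0$. For any other $\lambda$, the Dyck vector
begins with two zeros and ends with a positive letter. So $\dyck(\lambda)$ is
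initial and has triangular top. It is therefore a head, at the point
\[
\Bigl(\sum_i\tbinom{\lambda_i}2,\ \sum_i(i-1)\lambda_i\Bigr).
\]
Conjugating $\lambda$ exchanges these coordinates, and distinct $\lambda$ give
distinct heads. Hence we may require that
\begin{equation}\label{dy}
\dyck(\lambda)^*=\dyck(\lambda').
\end{equation}

We can now join the runs. Let $\rho$ exchange the head and the end of each finite
run. If $X$ is a head at $(d,a)$ with a finite run, we apply $\rho$, $*$, $\rho$,
$*$ in turn. This takes us through
\begin{equation}\label{walk}
\underset{\text{head}}{(d,a)}\to\underset{\text{end}}{(d',a)}\to
\underset{\text{end}}{(a,d')}\to\underset{\text{head}}{(a',d')}\to
\underset{\text{head}}{(d',a')},
\end{equation}
where $d'>d$ and $a'<a$. Call the last head $\sigma(X)$. The map $\sigma$ is
injective, and retracing \eqref{walk} shows that
\begin{equation}\label{rev}
\sigma\bigl(\sigma(X)^*\bigr)=X^* .
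\end{equation}
It follows that a head $Y$ is in the image of $\sigma$ if and only if the run of
$Y^*$ is finite.

Since $\sigma$ lowers the second coordinate and $\sigma^{-1}$ lowers the first,
the heads fall into finite maximal sequences $X_1,\dots,X_r$ with
$X_{i+1}=\sigma(X_i)$. The runs of $X_r$ and $X_1^*$ are infinite, so
\[
X_r=\TI(\mu),\qquad X_1^*=\TI(\mu^*)
\]
for unique partitions $\mu$ and $\mu^*$ of $k$. Every $\mu$ occurs exactly once.
Let $R_i$ be the run of $X_i$, and let $\cC_\mu$ be the concatenation of
$R_1,\dots,R_r$. By \eqref{rev}, the heads of $\cC_{\mu^*}$ are
$X_r^*,\dots,X_1^*$. In particular, $\mu^{**}=\mu$.

The sequences $\cC_\mu$ clearly partition $\Def(k)$ and are closed under $\nu$,
which is (c). Property (d) follows from \eqref{dy}. By \eqref{walk}, $\dinv$ rises
by $1$ at every junction, and by \eqref{holeTI} its first value is
$\dinv(X_1)=\hole(X_1^*)=\ell(\mu^*)$.

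So far we have not used Theorem \ref{sign}. It now forces the runs to have the
conjectured shape.

First we show that every run is a flight. Let $X$ be a head at $(d,a)$, and write
\begin{equation}\label{type}
N=d+a+k=\binom h2-m,\qquad 0\le m\le h-2 .
\end{equation}
As $W_N$ has a positive coefficient, $2m<h-2$. Theorem \ref{sign} and
\eqref{zero} then show that $W_{N'}$ has no negative coefficient for
$N\le N'\le\binom h2+1$. So the run of $X$ cannot stop before its top reaches
$\binom h2+1$, and it has at least $m+2$ terms. Its tops are $N,N+1,\dots$, so by
\eqref{ord} its orders follow \eqref{stair}. Thus it is a flight of type $(d,m,h)$.

Next we show that the order falls at every junction. In the notation of
\eqref{walk}, write
\[
N'=d'+a+k=\binom n2-j,\qquad0\le j\le n-2 .
\]
As $W_{N'}$ has a negative coefficient, $2j\ge n-2$ and $j\le n-3$. The last member
of the run of $X$ has top $N'-1>\binom{n-1}2$, so its order is $n$. By Theorem
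\ref{sign}, $W_{N''}$ has no positive coefficient for $\binom{n-1}2<N''\le N'$.
But $\sigma(X)$ is a head, and its top $d'+a'+k$ is less than $N'$. That top is
therefore at most $\binom{n-1}2$, and $\ord(\sigma(X))<n$. This finishes the proof
of (a).

For (b), note that $X^*$ is a head at $(a,d)$. By \eqref{type}, its run has type
$(a,m,h)$, and $d+a+m+k=\binom h2$. This is \eqref{opp}.

It remains to cut the chains into local chains, for any $k\ge0$. Let $S_0$ be the
foot of $R_1$. For $0<i<r$ let $S_i$ be $R_i$ followed by the foot of $R_{i+1}$,
and let $S_r=R_r=\tail(\mu)$. Since $R_1$ is opposite to a tail, it has $m=0$, and
\eqref{nofinal} shows that $S_0$ is $X_1,\nu(X_1)$. So $S_0$ and $S_r$ are the
exceptional local chains, and the others are ordinary. The right part of $S_{i-1}$
is the left part of $S_i$, and there are no other overlaps. By (b), $S_i$ is
locally opposite to the piece $S_{r-i}$ of $\cC_{\mu^*}$. This proves the local
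chain conjecture and completes the proof of Theorem \ref{main}.

The construction also counts the pieces. Every flight of positive deficit has
$0\le m\le(h-3)/2$. For such $m$ and $h$, the flights of all deficits with these
two parameters correspond to the terms of $W_{\binom h2-m}$. Setting $q=t=1$ in
\eqref{J}, we see that their number is
\begin{equation}
c_m\,c_{h-1-m}-c_{m+1}\,c_{h-2-m},\qquad c_i=\frac1{i+1}\binom{2i}i .
\end{equation}

For example, take $k=3$. The heads come from $W_9$ and from the terms of degree
$7$ in $W_{10}$, and the ends come from $W_{12}=-q^3t^3(q^3+q^2t+qt^2+t^3)$. The
three chains have their heads at
\[
\cC_{(3)}:(1,6),(3,3),(6,1);\qquad
\cC_{(2,1)}:(3,4),(5,2);\qquad
\cC_{(1,1,1)}:(2,5),(4,3).
\]
The first is its own opposite, and the other two are opposite to each other. The
orders along $\cC_{(3)}$ are $5,6;\ 5,5,6;\ 5,6,6,6,6,6,7,\dots$, in agreement with
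\cite[\S2]{LLL}.

\section{Open questions}

The maps $\bar\nu$ and $*$ in \S4 were chosen by comparing cardinalities, so our
argument is not a new bijective proof of \eqref{sym}. Theorem \ref{sign} says that,
in the second half of a diagonal, the final partitions in \eqref{bounded} can be
injected into the initial ones. A direct rule for this injection would be a
natural completion of Dyson's adjoint. Together with an explicit involution on the
pairs of paths generated by \eqref{rec}, it might single out a canonical map
$\mu\mapsto\mu^*$.

One can also number the cells by sweeping a line of another slope across the
quadrant, as in the theory of rational $q,t$-Catalan numbers. We do not know for
which slopes the analogues of $W_N$ have coefficients of one sign.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we derive \eqref{sym}. Let $\nabla$ be the Bergeron--Garsia operator, and put
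$\varphi(f)=\langle\nabla f,e_n\rangle$ for a symmetric function $f$ of degree $n$.
The operator $\nabla$ commutes with the exchange of $q$ and $t$. Hence
$\varphi(f)$ is symmetric in $q$ and $t$ whenever $f$ has rational coefficients.
In plethystic notation, define
\[
C_af[X]=(-t)^{1-a}\,[z^a]\ f\Bigl[X-\frac{1-1/t}z\Bigr]\sum_{r\ge0}h_r[X]z^r .
\]
Cut a Dyck vector before each of its zeros, and call the pieces its blocks. We use
the formula
\begin{equation}\label{comp}
\varphi(C_{a_1}\cdots C_{a_l}1)=\sum_wq^{|w|}t^{\dinv(w)},
\end{equation}
where $w$ runs over the Dyck vectors whose blocks, from the left, have lengths
$a_1,\dots,a_l$. With $q$ and $t$ exchanged, this was conjectured by Haglund,
Morse and Zabrocki \cite{HMZ}, and proved by Garsia, Xin and Zabrocki \cite{GXZ}
with a contribution from Hicks. It is also a special case of the compositional
shuffle theorem \cite{CM}.

The following computation with hooks is essentially in \cite[\S5]{HMZ}. Let
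\[
\eta_a=s_{(a,1^{n-a})}=\sum_{r\ge0}(-1)^rh_{a+r}e_{n-a-r},\qquad\eta_{n+1}=0 .
\]
Since $e_r[1/t-1]=(-1)^r(1-1/t)$ for $r\ge1$, and
$h_ae_{n-a}=\eta_a+\eta_{a+1}$, we find that
\[
C_ae_{n-a}=(-t)^{1-a}\eta_a-(-t)^{-a}\eta_{a+1}.
\]
Summing, we obtain
\begin{equation}\label{hook}
\sum_{a=j+1}^nC_ae_{n-a}=(-t)^{-j}\eta_{j+1},\qquad0\le j\le n-1 .
\end{equation}
The case $j=0$ shows by induction that $e_n$ is the sum of
$C_{a_1}\cdots C_{a_l}1$ over all compositions of $n$. So by \eqref{comp},
$\varphi$ takes the left side of \eqref{hook} to the generating function for Dyck
vectors whose first block is longer than $j$. As we saw in \S2, these encode the
partitions with $\tp(\gamma)\le\binom n2-j$. Therefore
\[
A_{\binom n2-j}=(-qt)^{-j}\varphi(\eta_{j+1}),
\]
and \eqref{sym} follows.

\end{document}
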